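\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newcommand{\zed}{\mathbb Z}
\newcommand{\rat}{\mathbb Q}
\newcommand{\comp}{\mathbb C}
\newcommand{\aff}{\mathbb A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Dle}[2]{{}^{#1}\cD^{\leq #2}}
\newcommand{\Dge}[2]{{}^{#1}\cD^{\geq #2}}
\newcommand{\ov}{\overline}
\newcommand{\IH}{I\!H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cosupp}{cosupp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ke}{Ker}

\begin{document}

\title{The perverse filtration for an arbitrary perversity}
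\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On any stratified complex variety we construct a constructible function $\mu$ such that, for every perversity $p$, the $p$-perverse filtration in cohomology is given by the kernels of restriction to the sublevel sets of $\mu+p$. The same function describes the filtration on cohomology with compact supports. As an application, integral intersection cohomology, for every Goresky--MacPherson perversity, is the image of a restriction map between the singular cohomology groups of two affine varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be a complex algebraic variety with a Whitney stratification $\Sigma$, and let $K$ be a bounded $\Sigma$-constructible complex of sheaves of abelian groups. Every function $p:\Sigma\to\zed$ defines a $t$-structure, and hence a decreasing filtration $L_p$ on $H^*(Y,K)$ and on $H^*_c(Y,K)$. For the middle perversity and $Y$ affine, de Cataldo and Migliorini \cite{dCM} identified the steps of $L_p$ with the kernels of restriction to general linear sections. For $Y$ quasi projective, de Cataldo \cite[Theorem 3.3.1]{dC} gave such a description using a flag on an auxiliary $\aff^d$-bundle over $Y$. The introduction of \cite{dCM} names two cases that the method does not appear to reach: other perversities, and varieties that are not quasi projective.

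The main result of this paper, Theorem \ref{main}, covers both cases and needs no auxiliary variety. It says that {\em there is a constructible function $\mu:Y\to\zed$, depending only on $\Sigma$, such that for every $p$ and every $K$}
\[
L^s_pH^*(Y,K)=\ke\,\{H^*(Y,K)\longrightarrow H^*(\{\mu+p<s\},K)\}.
\]
Equivalently, a class lies in $L^s_p$ exactly when it can be supported on a closed subset of $Y$ contained in $\{\mu+p\geq s\}$. In this form the result also holds with compact supports. No monotonicity is required of $p$.

The sets $\{\mu+p\leq s\}$ are constructible, but they need not be closed. In \S\ref{closed} we return to flags of closed subvarieties, and prove the following.
\begin{itemize}
\item For every $Y$ and every $p$, the filtration $L_p$ is given by a closed flag on an auxiliary affine variety. This variety is an $\aff^d$-bundle over $Y$ if $Y$ is quasi projective (Theorem \ref{clflag}).
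\item Suppose that $p$ is a function of the dimension of the strata. Closed flags in $Y$ itself suffice for all affine $Y$ if and only if $p(i)-p(i+1)\leq1$ for all $i$. For quasi projective targets, the Leray filtration of every map $X\to Y$, proper or not, is given by kernels of pull-backs to varieties over $X$ if and only if $p(i)-p(i+1)\geq1$ for all $i$ (Theorem \ref{sharp}).
\end{itemize}
Thus, up to a constant, the middle perversity is the only one with both properties. The second property fails for the standard $t$-structure. This settles in the negative the problem raised in \cite[Remark 3.3.8]{dC}, as far as flags on varieties mapping to the domain are concerned.

In \S\ref{appl} we apply the main theorem to a perversity other than the middle one and obtain a formula for intersection cohomology:
\[
\IH^s(Y,\zed)\simeq\im\,\{H^s(\cY_{s+1},\zed)\longrightarrow H^s(\cY_s,\zed)\},
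\]
where $\cY_s\subseteq\cY_{s+1}$ are affine varieties. There is such a formula for every Goresky--MacPherson perversity. It gives these groups a canonical mixed Hodge structure by Deligne's theory alone. The construction in \cite[Theorem 4.3.1]{dC} uses the decomposition theorem, and is for rational coefficients, middle perversity and quasi projective varieties.

Here is the simplest example. Stratify $Y={\mathbb P}^1$ by $\{0\}$ and its complement $U$. We may take $\mu(0)=\mu(1)=0$, $\mu(\infty)=2$ and $\mu=1$ elsewhere. Normalize $p(U)=0$. The values $0,1,2$ of $p$ at the origin give the standard, middle and top perversities, and the corresponding flags are
\[
\{0,1\}\subseteq\comp\subseteq{\mathbb P}^1,\qquad
\{1\}\subseteq\comp\subseteq{\mathbb P}^1,\qquad
\{1\}\subseteq\comp^*\subseteq{\mathbb P}^1 .
\]
In general we define $\mu$ on one stratum $S$ at a time, starting from the closed ones. A sublevel set meets the boundary of $S$ in a constructible set $W$ over which we have no control. After blowing up the boundary, however, the cohomology of the pair $(S\cup W,W)$ is that of a {\em middle} perverse sheaf, obtained by alternating extensions by zero and direct images. Two general linear flags on the blow-up then handle all the possible sets $W$ at once.

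Several ideas come from earlier work. The diagonal filtration attached to two flags is from \cite[\S3.3 and Theorem 4.2.1]{dCM}, and the vanishing behind it is Beilinson's \cite{Be}; see also Nori \cite{No}. The standard filtration was treated by Arapura \cite{Ar} and de Cataldo \cite{dCs}. Gorinov and Kosolapov \cite{GK} extended Arapura's theorem to varieties that are not quasi projective, and we use their affine models in \S\ref{closed}. Rai and Shuddhodan \cite{RS} give a functorial and relative form of the middle perversity theorem. Our sublevel sets are algebraic counterparts of the piecewise linear basic sets of Goresky and MacPherson \cite{GM1}, who proved the piecewise linear analogue of the formula for $\IH$; see also \cite{Po}. The existence of Hodge structures on intersection cohomology is known from Saito's theory \cite{Sa1}, of which an integral version is developed in \cite{RT}. What is new in \S\ref{appl} is the algebraic formula, and the construction that it provides.

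\section{Notation and background results}

Varieties are reduced separated schemes of finite type over $\comp$. They and their subsets carry the classical topology, which is metrizable. A subset is {\em constructible} if it is a finite union of Zariski locally closed subsets. A {\em flag} on $Y$ is an increasing sequence of subsets $Y_s$, $s\in\zed$, which are empty for $s\ll0$ and equal to $Y$ for $s\gg0$.

Stratifications are algebraic Whitney stratifications with connected strata, and $j_S$ is the inclusion of a stratum $S$. We write $\cD_Y$ for the bounded constructible derived category of sheaves of abelian groups, and $\cD_Y^\Sigma$ for its $\Sigma$-constructible part. Local systems have finitely generated stalks. The functors $g_*$ and $g_!$ are derived. For a continuous map $g:Z\to Y$, we abbreviate $H^*(Z,g^*K)$ to $H^*(Z,K)$. The relative groups $H^*(Y,Z;K)$ are defined by the cone of the pull-back map, shifted by $[-1]$.

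We use two facts about an arbitrary subset $A\subseteq Y$. First, a flabby sheaf on $Y$ restricts to a flabby sheaf on $A$ whose sections all extend to $Y$, and
\begin{equation}\label{taut}
H^*(A,K)=\varinjlim H^*(O,K),
\end{equation}
where $O$ runs over the open neighborhoods of $A$ \cite[II.3.3, II.4.11]{Go}. Second, for $f:X\to Y$ proper, base change \cite[Remark 2.5.3]{KS} gives
\begin{equation}\label{pbc}
H^*(A,f_*C)=H^*(f^{-1}A,C).
\end{equation}

A {\em perversity} is any function $p:\Sigma\to\zed$. We also view it as a function on $Y$. It defines a $t$-structure on $\cD_Y^\Sigma$ \cite[\S2.1]{BBD}:
\begin{align*}
K\in\Dle p0&\iff {\mathcal H}^i(j_S^*K)=0\text{ for all $S$ and all }i>p(S),\\
K\in\Dge p0&\iff {\mathcal H}^i(j_S^!K)=0\text{ for all $S$ and all }i<p(S).
\end{align*}
The standard $t$-structure is given by $p=0$, and the middle one by $\mm(S)=-\dim S$. The word perverse, used alone, refers to $\mm$. With the indexing of \cite{dC}, the {\em $p$-perverse filtration} is
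\[
L_p^sH^j(Y,K)=\im\,\{H^j(Y,{}^p\tau_{\leq j-s}K)\longrightarrow H^j(Y,K)\}.
\]
It is the abutment of the spectral sequence ${\mathcal E}_2^{s,t}=H^s(Y,{}^p{\mathcal H}^t(K))$. The same definition applies to any cohomological functor, such as $H_c$. If $f:X\to Y$ is a map and $f_*C\in\cD_Y^\Sigma$, the filtration $L_p$ on $H^*(X,C)=H^*(Y,f_*C)$ is the {\em $p$-perverse Leray filtration}.

The following results hold with integer coefficients.

\begin{tm}\label{artin}{\rm ({\bf Artin vanishing})}
For an affine map $g$, the functor $g_*$ is right $t$-exact and $g_!$ is left $t$-exact for $\mm$. Both are $t$-exact if $g$ is an affine locally closed embedding.
\end{tm}
\begin{proof} See \cite[\S4.1]{BBD} and, for general coefficients, \cite[\S10.3]{KS} and \cite[Chapter 6]{Sc}. \end{proof}

\begin{tm}\label{lef}{\rm ({\bf General linear sections})}
Let $V$ be a stratified variety, and consider only complexes that are constructible for the given stratification.
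\begin{enumerate}
\item Let $V\subseteq{\mathbb P}^N$ be closed, and let $i$ be the inclusion of its section by a linear space of codimension $a$ transverse to the strata. Then $i^!K\simeq i^*K[-2a]$, and $i^*[-a]$ is $t$-exact for $\mm$.
\item Let $V\subseteq\aff^N$ be closed. A general hyperplane $H$ satisfies $H^r(V,V\cap H;K)=0$ for all $r<0$ and all $K\in\Dge\mm0$.
\end{enumerate}
\end{tm}
\begin{proof} For (1), see \cite[Lemma 3.5.4]{dCM0} or \cite[p.~321]{Sc}. For (2), see \cite[Lemma 3.3]{Be} and \cite[Theorem 5.1.2 and \S5.2]{dCM}. \end{proof}

\begin{pr}\label{dec}
Let $E$ be a complex of abelian groups with two finite decreasing filtrations $F$ and $G$, such that $H^r(Gr_F^aGr_G^bE)=0$ for $r\neq a-b$. Then $(E,G)\simeq(E,Dec(F))$ in the filtered derived category, where $Dec$ is Deligne's shifted filtration.
\end{pr}
\begin{proof} This is the comparison result for bifiltered complexes proved in \cite{dCM}. \end{proof}

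\section{The perverse filtrations via constructible flags}

The main theorem is proved in \S\ref{geometry}. In \S\ref{skel} we reduce it to vanishing statements, and in \S\ref{prep} we prove these for one stratum.

\subsection{Skeleta and cosupports}\label{skel}

Fix $Y$, $\Sigma$ and $p$.

\begin{defi}
A continuous map $Z\to Y$ is an {\em $s$-skeleton} for $p$ if
\begin{itemize}
\item[(A)] $H^i(Z,K)=0$ for all $i>s$ and all $K\in\Dle p0$;
\item[(B)] $H^i(Y,Z;K)=0$ for all $i\leq s$ and all $K\in\Dge p0$.
\end{itemize}
\end{defi}

A complex $K$ is a successive extension of the $j_{S!}j_S^*K$, and also of the $j_{S*}j_S^!K$. It is therefore enough to check (A) for $K=j_{S!}\cL[-p(S)]$ and (B) for $K=j_{S*}\cL[-p(S)]$, where $\cL$ runs over the local systems on the strata.

\begin{lm}\label{formal}
Let $T,T'$ be cohomological functors on $\cD_Y^\Sigma$, and write $T^i(K)=T(K[i])$.
\begin{enumerate}
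\item Let $T\to T'$ be a morphism. Suppose that $T'^{s+1}$ vanishes on $\Dle p0$ and that $T^s\to T'^s$ is injective on $\Dge p0$. Then $L_p^{s+1}T^j(K)=\ke\,\{T^j(K)\to T'^j(K)\}$ for all $j$ and $K$.
\item Let $T'\to T$ be a morphism. Suppose that $T'^{s-1}$ vanishes on $\Dge p0$ and that $T'^s\to T^s$ is surjective on $\Dle p0$. Then $L_p^sT^j(K)=\im\,\{T'^j(K)\to T^j(K)\}$ for all $j$ and $K$.
\end{enumerate}
In particular, $L_p^{s+1}H^*(Y,K)$ is the kernel of the pull-back to any $s$-skeleton.
\end{lm}
\begin{proof}
(1) Put $K''={}^p\tau_{\geq j-s}K$, so that $L_p^{s+1}T^j(K)$ is the kernel of $T^j(K)\to T^j(K'')$. The map $T'^j(K)\to T'^j(K'')$ is injective by the first hypothesis, and $T^j(K'')\to T'^j(K'')$ is injective by the second. Both subgroups thus equal the kernel of $T^j(K)\to T'^j(K'')$.

(2) Dually, both subgroups equal the image of $T'^j({}^p\tau_{\leq j-s}K)\to T^j(K)$.
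\end{proof}

For $x\in Y$, let $i_x$ be the inclusion of the point. For $K\in\cD_Y$ put
\[
\supp K=\{x: i_x^*K\neq0\},\qquad\cosupp K=\{x:i_x^!K\neq0\}.
\]
We do {\em not} take closures. Clearly $H^*(A,K)=0$ if $A$ is disjoint from $\supp K$. The next lemma is the corresponding statement for relative cohomology.

\begin{lm}\label{cosupp}
If $A\subseteq Y$ is constructible and contains $\cosupp K$, then $H^*(Y,A;K)=0$.
\end{lm}
\begin{proof}
Let $\iota:A\to Y$ be the inclusion and let $Q$ be the cone of $K\to\iota_*\iota^*K$. We show that $Q=0$. Choose a stratification for which $K$ is constructible and $A$ is a union of strata. If $S\subseteq A$, then $j_S^*Q=0$, because $\iota^*\iota_*=\mathrm{id}$. Let $S\cap A=\emptyset$. Then $j_S^!\iota_*=0$, as $\iota$ factors through the complement of $S$. Also $j_S^!K=0$, since its stalk at $x$ is $i_x^!K[2\dim S]$. So $j_S^!Q=0$.

Now suppose that $Q$ vanishes outside a closed union of strata in which $S$ is open. Then $j_S^!Q=j_S^*Q$, so $Q$ vanishes on $S$ in either case. The lemma follows by descending induction on closed unions of strata.
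\end{proof}

\subsection{Preparatory results}\label{prep}

Let $V\subseteq{\mathbb P}^N$ be a projective variety of dimension $n$ with a stratification $\Theta$. Let $V=\Lambda^0\supseteq\Lambda^1\supseteq\dots\supseteq\Lambda^{n+1}=\emptyset$ be general linear sections. Put $\alpha(x)=\max\{a:x\in\Lambda^a\}$, and let $k_a$ be the inclusion of the affine variety $\{\alpha=a\}$ into $V$.

\begin{lm}\label{oneflag}
Let $P\in\cD_V^\Theta$ be perverse, and let $P'$ be either $k_{a*}k_a^!P[a]$ or $k_{a!}k_a^*P[-a]$. Then $P'$ is perverse, and
\[
\supp P'\subseteq\Lambda^a\cap\supp P,\qquad \cosupp P'\subseteq\Lambda^a\cap\cosupp P.
\]
\end{lm}
\begin{proof}
Perversity follows from Theorems \ref{artin} and \ref{lef}(1). Let $i_a$ be the inclusion of $\Lambda^a$, and put $Q_a=i_{a*}i_a^*P\simeq i_{a*}i_a^!P[2a]$. The first expression gives $\supp Q_a=\Lambda^a\cap\supp P$, and the second gives $\cosupp Q_a=\Lambda^a\cap\cosupp P$. In both cases $P'$ lies in a distinguished triangle whose other terms are shifts of $Q_a$ and $Q_{a+1}$.
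\end{proof}

Refine $\Theta$ so that the $\Lambda^a$ become unions of strata. Choose a second flag of linear sections, general for this refinement. Let $\beta$ and $l_b:\{\beta=b\}\to V$ be the associated function and inclusions.

\begin{lm}\label{twoflags}
For every perverse $P\in\cD_V^\Theta$ and every $c\in\zed$, there is a distinguished triangle $P_{>c}\to P\to P_{\leq c}\stackrel{+1}\to$ in $\cD_V$ such that
\begin{align*}
\supp P_{>c}&\subseteq\supp P\cap\{\alpha-\beta>c\},& H^i(V,P_{>c})&=0\ \text{ for }i\leq c,\\
\cosupp P_{\leq c}&\subseteq\cosupp P\cap\{\alpha-\beta\leq c\},& H^i(V,P_{\leq c})&=0\ \text{ for }i>c.
\end{align*}
\end{lm}
\begin{proof}
For $a,b\geq0$ put $P_{a,b}=l_{b!}l_b^*k_{a*}k_a^!P[a-b]$. The functor $l_{b!}$ produces no stalks outside $\{\beta=b\}$, and $k_{a*}$ produces no costalks outside $\{\alpha=a\}$. Together with Lemma \ref{oneflag} for each flag, this shows that $P_{a,b}$ is perverse and that
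\begin{equation}\label{pab}
\begin{split}
\supp P_{a,b}&\subseteq\supp P\cap\{\alpha\geq a,\ \beta=b\},\\
\cosupp P_{a,b}&\subseteq\cosupp P\cap\{\alpha=a,\ \beta\geq b\}.
\end{split}
\end{equation}
The group $H^i(V,P_{a,b})$ is the compactly supported cohomology of a perverse sheaf on the affine variety $\{\beta=b\}$, so it vanishes for $i<0$. By Lemma \ref{cosupp} it also equals $H^i(\{\alpha=a\},P_{a,b})$. The complex $P_{a,b}$ vanishes outside $\Lambda^a$, so its restriction to the affine open subset $\{\alpha=a\}$ of $\Lambda^a$ is perverse. Hence the group vanishes for $i>0$ too.

Represent $P$ by a bounded below complex $I$ of injective sheaves. For an open set $O$, write $(-)_O$ for restriction to $O$ followed by extension by zero. Consider the finite filtration
\[
F^eI=\sum_{a-b\geq e}(\Gamma_{\Lambda^a}I)_{\{\beta\leq b\}}\subseteq I .
\]
The stalk of $F^eI$ at $x$ is that of $\Gamma_{\Lambda^a}I$, where $a=\max(0,e+\beta(x))$. The natural map
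\[
\bigoplus_{a-b=e}l_{b!}l_b^*(\Gamma_{\Lambda^a}I/\Gamma_{\Lambda^{a+1}}I)\longrightarrow F^eI/F^{e+1}I
\]
is therefore an isomorphism on stalks. Its source represents $\bigoplus_{a-b=e}P_{a,b}[-e]$, whose cohomology on $V$ lies in degree $e$. By \eqref{pab}, its support lies in $\supp P\cap\{\alpha-\beta\geq e\}$, and its cosupport lies in $\cosupp P\cap\{\alpha-\beta\leq e\}$. Take $P_{>c}=F^{c+1}I$ and $P_{\leq c}=I/F^{c+1}I$.
\end{proof}

The next proposition is the key step. It allows arbitrary constructible conditions on the boundary of a stratum.

\begin{pr}\label{key}
Let $\ov S$ be a complete irreducible variety of dimension $n$, and let $j:S\to\ov S$ be a nonsingular dense Zariski open subset. Assume that there is a birational morphism $\rho:V\to\ov S$, with $V$ projective, which is an isomorphism over $S$. Fix a finite partition of $\ov S\setminus S$ into constructible sets.

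Then there is a constructible function $\mu:S\to\{0,\dots,2n\}$ with the following property. Let $W$ be any union of members of the partition, let $k\in\zed$, and put $A=W\cup\{x\in S:\mu(x)\leq k\}$. Then, for every local system $\cL$ on $S$,
\[
H^i(A,j_!\cL)=0\ \text{ for }i>k,\qquad H^i(\ov S,A;j_*\cL)=0\ \text{ for }i\leq k .
\]
\end{pr}
\begin{proof}
Choose closed subvarieties $\ov S\setminus S=B_1\supseteq\dots\supseteq B_{r+1}=\emptyset$ such that each $B_t\setminus B_{t+1}$ lies in one member of the partition. Blow up the product of the ideals of the $\rho^{-1}B_t$ in $V$. Each $\rho^{-1}B_t$ then becomes the support of an effective Cartier divisor. The complexes $j_!\cL$ and $j_*\cL$ are the direct images of their counterparts on $V$. By \eqref{pbc} we may therefore replace $\ov S$, the partition and the $B_t$ by their preimages, and assume that $\ov S=V$.

Let $\Theta$ be a stratification of $V$ for which the $B_t$ are unions of strata. Choose $\alpha$ and $\beta$ as above, and define
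\[
\mu=(n+\alpha-\beta)_{|S}.
\]
None of these choices depends on $W$, $k$ or $\cL$.

The open embeddings $v_t:V\setminus B_t\to V\setminus B_{t+1}$ are affine, being complements of Cartier divisors. Extend $\cL[n]$ from $S$ to $V$ in $r$ steps, using $v_{t!}$ if $B_t\setminus B_{t+1}\subseteq W$ and $v_{t*}$ otherwise. By Theorem \ref{artin}, the result is a perverse sheaf $P\in\cD_V^\Theta$. By construction,
\[
\supp P\cap W=\emptyset,\qquad\cosupp P\subseteq S\cup W .
\]
Apply Lemma \ref{twoflags} with $c=k-n$. Then $\supp P_{>c}$ is disjoint from $A$, and $\cosupp P_{\leq c}$ is contained in $A$. By Lemma \ref{cosupp},
\begin{align}
H^i(A,P)&=H^i(V,P_{\leq c})=0\quad\text{for }i>k-n,\label{v1}\\
H^i(V,A;P)&=H^i(V,P_{>c})=0\quad\text{for }i\leq k-n.\label{v2}
\end{align}
The map $j_!\cL[n]\to P$ is an isomorphism on $S\cup W\supseteq A$, so \eqref{v1} is the first assertion. The cone of $P\to j_*\cL[n]$ vanishes on the open set $S$, and its cosupport lies in $S\cup W$, hence in $W\subseteq A$. By Lemma \ref{cosupp}, $H^*(V,A;P)=H^*(V,A;j_*\cL[n])$. So \eqref{v2} is the second assertion.
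\end{proof}

\subsection{The perverse and perverse Leray filtrations as flag filtrations}\label{geometry}

A class in $H^*(Y,K)$ is {\em supported on} a closed set $Z\subseteq Y$ if it comes from $H^*_Z(Y,K)$. We use the same term for a class in $H^*_c(Y,K)$ and a compact set $Z$. These sets need not be algebraic.

\begin{tm}\label{main}{\rm ({\bf One function for all perversities})}
Let $Y$ be a variety with a stratification $\Sigma$. There is a constructible function $\mu:Y\to\zed$, with $0\leq\mu\leq2\dim S$ on each stratum $S$, such that the following hold for every perversity $p$, every $K\in\cD_Y^\Sigma$ and the flag $Y_s=\{\mu+p\leq s\}$.
\begin{enumerate}
\item $Y_s$ is an $s$-skeleton for $p$. If $K$ is $p$-perverse, then $H^i(Y_s,Y_{s-1};K)=0$ for $i\neq s$.
\item $L^s_pH^*(Y,K)=\ke\,\{H^*(Y,K)\to H^*(Y_{s-1},K)\}$.
\item A class in $H^*(Y,K)$ (respectively, in $H^*_c(Y,K)$) lies in $L_p^s$ if and only if it is supported on a closed (respectively, compact) subset of $Y$ contained in $\{\mu+p\geq s\}$.
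\item From the second page on, the spectral sequence $E_1^{s,t}=H^{s+t}(Y_s,Y_{s-1};K)$ of the flag is isomorphic to the $p$-perverse spectral sequence.
\end{enumerate}
\end{tm}
\begin{proof}
Let $u:Y\to\ov Y$ be a Nagata compactification, and put $\partial=\ov Y\setminus Y$. By noetherian induction and Chow's lemma, there are closed subvarieties $\partial=Z_0\subseteq\dots\subseteq Z_r=\ov Y$ such that each $S_t=Z_t\setminus Z_{t-1}$ lies in a stratum of $\Sigma$ and, with its closure $\ov S_t$ in $\ov Y$, satisfies the hypotheses of Proposition \ref{key}. Let $j_t:S_t\to\ov Y$ be the inclusion.

We define $\mu$ on $S_1,S_2,\dots$ in turn. The set $\ov S_t\setminus S_t$ lies in $Z_{t-1}$. It is partitioned by its intersections with $\partial$ and with the level sets of $\mu$ on each of $S_1,\dots,S_{t-1}$. Define $\mu$ on $S_t$ by Proposition \ref{key} for this partition.

Now fix $p$ and $s$, and let $A$ be either $Y_s$ or $Y_s\cup\partial$. Then $A\cap\ov S_t$ has the form considered in Proposition \ref{key}, with $k=s-p(S_t)$. If $K\in\Dle p0$, then $u_!K$ is a successive extension of complexes $j_{t!}\cL[-e]$ with $e\leq p(S_t)$. Therefore
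\begin{equation}\label{m1}
H^i(A,u_!K)=0\quad\text{for }i>s,\ K\in\Dle p0 .
\end{equation}
If $S_t$ has codimension $c$ in the stratum $S$, then $j_t^!u_*K=(j_S^!K)_{|S_t}[-2c]$. So, for $K\in\Dge p0$, the complex $u_*K$ is a successive extension of complexes $j_{t*}\cL[-e]$ with $e\geq p(S_t)$. Therefore
\begin{equation}\label{m2}
H^i(\ov Y,A;u_*K)=0\quad\text{for }i\leq s,\ K\in\Dge p0 .
\end{equation}

(1), (2). For $A=Y_s$, \eqref{m1} and \eqref{m2} are conditions (A) and (B). The vanishing in (1) for $i>s$ follows from (A) and the exact sequence of the pair $(Y_s,Y_{s-1})$. For $i<s$ it follows from (B) and the exact sequence of the triple $(Y,Y_s,Y_{s-1})$. Lemma \ref{formal} gives (2).

(3). In cohomology, this follows from (2) and \eqref{taut}. For compact supports take $A=Y_s\cup\partial$. The cone of $u_!K\to u_*K$ vanishes outside the closed set $\partial\subseteq A$, so \eqref{m2} also holds for $u_!K$. By Lemma \ref{formal}(1), $L_p^{s+1}H_c^*(Y,K)$ is the kernel of
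\[
H^*_c(Y,K)=H^*(\ov Y,u_!K)\longrightarrow H^*(A,u_!K).
\]
The complements of the open neighborhoods of $A$ in $\ov Y$ are exactly the compact subsets of $Y\setminus Y_s$. We conclude by \eqref{taut}.

(4). Represent $K$, filtered by $G^b={}^p\tau_{\leq-b}$, by a filtered complex $I$ whose graded pieces have injective terms \cite[\S3.1]{BBD}. Put $E=\Gamma(Y,I)$, and let $F^aE$ be the kernel of restriction to $Y_{a-1}$. Since injective sheaves are flabby, $Gr_F^aGr_G^bE$ computes $H^*(Y_a,Y_{a-1};{}^p{\mathcal H}^{-b}(K)[b])$. By (1), this lies in degree $a-b$. Proposition \ref{dec} applies.
\end{proof}

\begin{cor}\label{leray}
Let $f:X\to Y$ be any map of varieties, and let $C\in\cD_X$ be such that $f_*C\in\cD_Y^\Sigma$. A class in $H^*(X,C)$ lies in $L_p^s$ if and only if it is supported on $f^{-1}Z$, for some closed $Z\subseteq Y$ contained in $\{\mu+p\geq s\}$. If $f$ is proper, then
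\[
L_p^sH^*(X,C)=\ke\,\{H^*(X,C)\longrightarrow H^*(f^{-1}Y_{s-1},C)\}.
\]
\end{cor}
\begin{proof}
Apply Theorem \ref{main} to $f_*C$, using $H_Z^*(Y,f_*C)=H^*_{f^{-1}Z}(X,C)$ and \eqref{pbc}.
\end{proof}

\section{Flags of closed subvarieties}\label{closed}

\subsection{Affine models of constructible sets}

We show that a constructible set can be replaced by an affine variety with the same cohomology. The first step is a variant of Jouanolou's construction.

\begin{lm}\label{remove}
Let $Z$ be a variety with a stratification $\Sigma$. Let $w,\phi_1,\dots,\phi_m$ be regular functions on $Z$, with $m\geq1$, and put $T=\{\phi=0,\ w\neq0\}$. Let $A\subseteq Z\setminus T$ be constructible. The projection
\[
h:\{(z,t)\in Z\times\aff^m: w^N=t_1\phi_1+\dots+t_m\phi_m\}\longrightarrow Z
\]
has image $Z\setminus T$. For all sufficiently large $N$, it induces isomorphisms $H^*(A,K)\simeq H^*(h^{-1}A,K)$ for all $K\in\cD_Z^\Sigma$.
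\end{lm}
\begin{proof}
The first assertion is clear. Refine $\Sigma$ so that $A$, $\{\phi=0\}$ and $\{w=0\}$ are unions of strata. It suffices to treat $K=j_{S!}\cL$, with a bound on $N$ independent of $\cL$.

By Hironaka's theorem there is a resolution of $\ov S$, which is an isomorphism over $S$, with the following properties. The complement $E$ of $S$ is a simple normal crossing divisor. The preimage of each closed union of strata in $\ov S\setminus S$ is a union of components of $E$. Each of the ideals $(\phi)$ and $(w)$ becomes zero or invertible. By proper base change for this resolution and for its pull-back along $h$, we may replace $Z$ by it. If $(\phi)\neq0$, take $N$ larger than the order of $(\phi)$ at every point.

Let $x\in A$. Let $\Delta$ be a small polydisc centered at $x$, with coordinates $z$ in which $E$ is a union of coordinate hyperplanes. The sets $A\cap\Delta$, $S\cap\Delta$ and $E\cap\Delta$ are stable under $z\mapsto\lambda z$ for $0<\lambda\leq1$. Put $B=h^{-1}(A\cap\Delta)$. If $(\phi)=0$ or $\phi(x)\neq0$, then $B$ is the product of $A\cap\Delta$ with a vector space. Otherwise $w(x)=0$, because $x\notin T$. After a linear change of the variables $t$, depending holomorphically on $z$, the equation of $B$ then becomes
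\[
t_1z^a=0\qquad\text{or}\qquad t_1z^a=z^{Nb}\ \text{ with }b\neq0,
\]
where $a,b$ are multi-indices. Give all variables weight $1$, except that in the last equation $t_1$ has weight $N|b|-|a|>0$. In every case, scaling with these weights defines a continuous map $\sigma:[0,1]\times B\to B$. The map $\sigma(1,-)$ is the identity, and $\sigma(0,-)$ is constant, with value the origin $o$, which lies over $x$.

Let $\cF$ be the sheaf $h^*K$ on $B$, and let $\cF'$ be the extension by zero of $\cF_{|B\setminus\{o\}}$. On each segment $[0,1]\times\{y\}$, the sheaf $\sigma^*\cF'$ is constant on $(0,1]$ and zero at $0$, so it has no cohomology. By proper base change, $H^*([0,1]\times B,\sigma^*\cF')=0$. The identity of $H^*(B,\cF')$ factors through this group. Hence $H^*(B,\cF)=\cF_o=K_x$. Letting $\Delta$ shrink, we see that on $A$ the adjunction map $K\to h_*h^*K$, formed for $h^{-1}A\to A$, is an isomorphism on stalks.
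\end{proof}

The next lemma is due to Jouanolou \cite{Jo} for quasi projective varieties. The general construction is that of Gorinov and Kosolapov \cite[\S3]{GK}. We recall it in order to record its behavior under base change.

\begin{lm}\label{gk}
For every variety $Y$ there is a map $M\to Y$, with $M$ affine, such that $H^*(B,K)\simeq H^*(B\times_YM,K)$ for every metrizable space $B$ over $Y$ and every bounded below complex $K$ on $B$. If $Y$ is quasi projective, we may take for $M$ a Zariski locally trivial bundle of affine spaces.
\end{lm}
\begin{proof}
A bundle of affine spaces has the stated property by homotopy invariance, so \cite{Jo} settles the quasi projective case. In general, argue by induction on the size of an affine open cover. Write $Y=U\cup Y'$, with $U$ affine and $M'\to Y'$ already constructed. The variety $M''=U\times_YM'$ is affine, since $Y$ is separated. A closed embedding $M''\subseteq\aff^m$ gives closed embeddings of $M''$ into $U\times\aff^m$ and into $M'\times\aff^m$. Glue these two varieties along $M''$ to obtain an affine variety $M$ over $Y$. The two closed pieces and their intersection have the stated property over $U$, $Y'$ and $U\cap Y'$. Now compare the Mayer--Vietoris sequences of the open cover of $B$ and of the closed cover of $B\times_YM$.
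\end{proof}

\begin{pr}\label{model}
Let $A_*$ be a flag of constructible subsets of $Y$. Let $X\to Y$ be a map of varieties, and let $\Theta$ be a stratification of $X$. There are an affine variety $\cY=M\times\aff^m$, with $M$ as in Lemma {\rm\ref{gk}}, and a flag of closed subvarieties $\cY_s\subseteq\cY$, such that $\cY_s$ maps onto $A_s$ and
\[
H^*(X\times_YA_s,C)\simeq H^*(X\times_Y\cY_s,C)\qquad\text{for all $s$ and all }C\in\cD_X^\Theta .
\]
\end{pr}
\begin{proof}
Since $M$ is affine, there are finitely many sets $T_l=\{\phi^{(l)}=0,\ w_l\neq0\}$ in $M$, and integers $l(s)$, such that the preimage of $Y\setminus A_s$ is $T_1\cup\dots\cup T_{l(s)}$. We take $l(s)$ nonincreasing in $s$ and zero for $s\gg0$. For each $l$, introduce new variables $t^{(l)}$ and the equation $w_l^{N_l}=t^{(l)}\cdot\phi^{(l)}$. Let $M_l$ be the variety over $M=M_0$ defined by the first $l$ equations in the first $l$ groups of variables. Then $M_{l(s)}$ maps onto $A_s$.

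Choose $N_1,N_2,\dots$ in turn, as follows. Stratify $Z=X\times_YM_{l-1}$ so that the pull-backs of all $C\in\cD_X^\Theta$ are constructible. Take $N_l$ so large that Lemma \ref{remove} applies to the preimage in $Z$ of every $A_s$ with $l(s)\geq l$. Lemmas \ref{gk} and \ref{remove} then give $H^*(X\times_YA_s,C)\simeq H^*(X\times_YM_{l(s)},C)$.

Let $\aff^m$ be the space of all the variables $t^{(l)}$, and define $\cY_s\subseteq M\times\aff^m$ by the first $l(s)$ equations. This is the product of $M_{l(s)}$ with an affine space, and the proposition follows.
\end{proof}

\subsection{Closed flags for an arbitrary perversity}

\begin{tm}\label{clflag}
Let $Y$ be a variety with a stratification $\Sigma$ and a perversity $p$. There are affine varieties $\cY,\cY'$ over $Y$, with flags of closed subvarieties $\cY_*,\cY'_*$, such that for all $K\in\cD_Y^\Sigma$ we have $H^*(Y,K)=H^*(\cY,K)$ and
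\begin{align*}
L_p^sH^*(Y,K)&=\ke\,\{H^*(\cY,K)\longrightarrow H^*(\cY_{s-1},K)\},\\
L_p^sH_c^*(Y,K)&=\im\,\{H_c^*(\cY'_{-s},g^!K)\longrightarrow H_c^*(Y,K)\},
\end{align*}
where $g:\cY'_{-s}\to Y$ is the projection. If $Y$ is quasi projective, then $\cY$ and $\cY'$ can be taken to be Zariski locally trivial bundles of affine spaces over $Y$.
\end{tm}
\begin{proof}
Apply Proposition \ref{model}, with $X=Y$, to the flag of Theorem \ref{main}. Each $\cY_s\to Y$ is an $s$-skeleton for $p$, and the first formula follows.

Let $\cY'_*$ be obtained in the same way from the perversity $p^*(S)=-p(S)-2\dim S$. By Lemma \ref{formal}(2) and d\'evissage, it suffices to prove two statements for every local system $\cL$ on a stratum $S$:
\begin{itemize}
\item for $K=j_{S*}\cL[-p(S)]$, the complex $R\Gamma_c(\cY'_{-s},g^!K)$ has no cohomology in degrees $<s$;
\item for $K=j_{S!}\cL[-p(S)]$, the cone of its map to $R\Gamma_c(Y,K)$ has no cohomology in degrees $\geq s$.
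\end{itemize}
If $\cL$ is killed by a prime $\ell$, these are Verdier dual, over ${\mathbb F}_\ell$, to conditions (A) and (B) for the $(-s)$-skeleton $g$ and the perversity $p^*$. If $\cL$ is torsion free, they follow from the same statements for all $\cL/\ell\cL$. Indeed, the groups in question are then finitely generated and divisible by every prime. Every $\cL$ is a successive extension of local systems of these two kinds.
\end{proof}

\subsection{What distinguishes the middle perversity}

For the middle perversity, \cite[Theorems 3.3.1 and 3.3.5]{dC} have two further features. One can take $\cY=Y$ when $Y$ is affine, and the flag can be pulled back along maps that are not proper. We determine the range of each.

Put $\delta(S)=p(S)+\dim S$. We say that $\delta$ is {\em increasing} if $\delta(S)\leq\delta(T)$ whenever $S\subseteq\ov T$, and {\em decreasing} if the opposite inequality always holds.

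\begin{pr}\label{incr}
If $Y$ is affine and $\delta$ is increasing, there is a flag of closed subvarieties $Z_s\subseteq Y$ such that each $Z_s$ is an $s$-skeleton for $p$.
\end{pr}
\begin{proof}
The sets $\{\delta\leq s\}$ are closed. Starting from $Z_s=Y$ for $s\geq\max\delta$, we construct $Z_s$ by descending induction, so that
\begin{equation}\label{dims}
Z_s\supseteq\{\delta\leq s\},\qquad\dim(Z_s\cap S)\leq s-p(S)\ \text{ for all }S.
\end{equation}
Given $Z_s$, choose a function $w$ that vanishes on $\{\delta<s\}$, but not identically on any component of $Z_s\cap S$ with $\delta(S)\geq s$. Embed $Y$ in affine space, let $\lambda$ be a general affine linear function, and put $Z_{s-1}=Z_s\cap\{w\lambda=0\}$. This preserves \eqref{dims}. In particular $Z_s$ is empty for $s\ll0$. Condition (A) follows from \eqref{dims} and Theorem \ref{artin}.

For (B), it suffices to show that $H^i(Z_s,Z_{s-1};j_{S*}\cL)=0$ for all $s$ and all $i<s-p(S)$. If $\delta(S)<s$, this holds because $\ov S\subseteq Z_{s-1}$. Otherwise $Z_s\cap\ov S$ is cut out in $\ov S$ by $\delta(S)-s$ equations. By Theorem \ref{artin}, extension by zero from the complement of the zero set of a function is $t$-exact. Restriction to that zero set therefore takes $\Dge\mm e$ to $\Dge\mm{e-1}$. As $j_{S*}\cL\in\Dge\mm{\dim S}$, its restriction to $Z_s$ lies in $\Dge\mm{s-p(S)}$. So does the extension by zero of its restriction to $Z_s\cap\{w\neq0\}$. Theorem \ref{lef}(2), applied to this last complex and to the hyperplane $\lambda=0$, gives the required vanishing.
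\end{proof}

\begin{pr}\label{decr}
Let $Y$ be quasi projective and let $\delta$ be decreasing. Add a constant to $p$ so that $\min\delta=0$. There are an $\aff^d$-bundle $\pi:\cY\to Y$, with $\cY$ affine, and a map $\Phi:\cY\to\aff^N$, such that $\Phi_*\pi^*[d]$ is $t$-exact from $p$ to $\mm$. For every map $f:X\to Y$ and every $C\in\cD_X$ with $f_*C\in\cD_Y^\Sigma$,
\[
L_p^sH^*(X,C)=\ke\,\{H^*(X,C)\longrightarrow H^*(X\times_Y\Phi^{-1}\Lambda^{d-s+1},C)\}.
\]
Here $\Lambda^a$ is the member of codimension $a$ of a general linear flag in $\aff^N$; it is $\aff^N$ for $a\leq0$ and empty for $a>N$.
\end{pr}
\begin{proof}
Let $M\to Y$ be an $\aff^e$-bundle with $M$ closed in an affine space. Put $c=\max\delta$. For $1\leq r\leq c$, let $\phi^{(r)}$ be a tuple of functions on $M$ defining the preimage of the closed set $\{\delta\geq r\}$. Set
\[
\cY=M\times\aff^c,\qquad d=e+c,\qquad\Phi(y,t)=(y,\,t_1\phi^{(1)}(y),\dots,t_c\phi^{(c)}(y)).
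\]
Fix a stratum $S$. Over $\ov S$, the map $\Phi$ does not involve $t_1,\dots,t_{\delta(S)}$. It thus factors through an affine map $\Phi':M_{|\ov S}\times\aff^{c-\delta(S)}\to\aff^N$. Let $j$ be the inclusion of $M_{|S}\times\aff^{c-\delta(S)}$ into the source of $\Phi'$. This variety is nonsingular of dimension $d-p(S)$, so the pull-back $P$ of $\cL[d-p(S)]$ to it is perverse. Smooth base change and homotopy invariance give
\[
\Phi_*\pi^*j_{S!}\cL[d-p(S)]=\Phi'_*j_!P,\qquad\Phi_*\pi^*j_{S*}\cL[d-p(S)]=(\Phi'j)_*P .
\]
The first complex lies in $\Dle\mm0$ by Theorem \ref{artin}. For $r>\delta(S)$ the tuple $\phi^{(r)}$ vanishes nowhere over $S$, so $\Phi'j$ is a locally closed embedding. Hence the second complex lies in $\Dge\mm0$. This proves $t$-exactness.

It follows that $L_p^sH^*(X,C)$ is the step $L_\mm^{s-d}$ of the middle perverse Leray filtration of the map $X\times_Y\cY\to\aff^N$, with coefficients in the pull-back of $C$. For any map with affine target, $L_\mm^r$ is the kernel of restriction to the preimage of a general linear section of codimension $1-r$ \cite[Theorem 4.1.3]{dCM}, \cite[Theorem 3.3.5]{dC}. The formula follows.
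\end{proof}

A function $p:\zed_{\geq0}\to\zed$ defines the perversity $S\mapsto p(\dim S)$ on every stratified variety. For these perversities, both propositions are sharp.

\begin{tm}\label{sharp}
Let $p:\zed_{\geq0}\to\zed$ be any function.
\begin{enumerate}
\item We have $p(i)-p(i+1)\leq1$ for all $i$ if and only if, for every affine $Y$, every $\Sigma$ and every $K\in\cD_Y^\Sigma$, each $L_p^sH^j(Y,K)$ is the kernel of restriction to a closed subvariety of $Y$.
\item We have $p(i)-p(i+1)\geq1$ for all $i$ if and only if, for every $f:X\to Y$ with $Y$ quasi projective and every $\Sigma$ with $f_*\zed\in\cD_Y^\Sigma$, each $L^s_pH^j(X,\zed)$ is the kernel of the pull-back by a map of varieties $Z\to X$.
\end{enumerate}
\end{tm}
\begin{proof}
The inequalities are sufficient by Propositions \ref{incr} and \ref{decr}. For necessity, let $Y=(\comp^*)^{i+1}$, with coordinates $x_1,\dots,x_i,z$. Stratify it by $D=\{z=1\}$ and its complement $v:U\to Y$. The cohomology sheaves of $v_*\zed$ are $\zed_Y$ in degree $0$ and $\zed_D$ in degree $1$. We have $H^i(D,\zed)\simeq\zed$ and $H^{i+1}(U,\zed)\simeq\zed^2$. Over $\comp$, the latter group has the basis
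\[
\omega\wedge d\log z,\quad\omega\wedge d\log(z-1),\qquad\text{where }\omega=d\log x_1\wedge\dots\wedge d\log x_i .
\]

(1) Suppose that $p(i)-p(i+1)\geq2$. Then $v_*\zed[-p(U)]$ and $\zed_D[-p(D)]$ are $p$-perverse. For $K=v_*\zed[1]\oplus\zed_D$ we have
\[
H^i(Y,K)=H^{i+1}(U,\zed)\oplus H^i(D,\zed).
\]
On the two summands, $L_p$ has its only nonzero graded piece in degree $\delta(U)$ and $\delta(D)$, respectively. Since $\delta(D)>\delta(U)$, the step $L_p^{\delta(D)}$ is the second summand. Assume that it is the kernel of restriction to a closed subvariety $Z$. Then $Z\not\supseteq D$, so $\dim Z\leq i$ and $\dim(Z\cap D)\leq i-1$. Artin vanishing gives $H^{i+1}(Z,v_*\zed)=0$. The first summand then lies in the kernel as well, a contradiction.

(2) Suppose that $p(i)\leq p(i+1)$, and normalize $p(U)=0$. Take $f=v$. The complex ${}^p\tau_{\leq0}v_*\zed$ is $\zed_Y$ if $p(D)=0$, and $v_!\zed$ if $p(D)<0$. Since $H^{i+1}(D,\zed)=0$, in both cases $L_p^{i+1}H^{i+1}(U,\zed)$ is the image of $H^{i+1}(Y,\zed)$. It has rank one.

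Let $g:Z\to U$ be a map of varieties. If $g$ is not dominant, it factors through an affine variety of dimension at most $i$, and $g^*$ kills $H^{i+1}(U,\zed)$. If $g$ is dominant, some finite \'etale cover $Z'\to U'$ of a dense Zariski open subset $U'\subseteq U$ factors through $g$. Pull-back from $U'$ to $Z'$ is injective on complex cohomology. Restriction from $U$ to $U'$ is injective in degree $i+1$, because a nonzero logarithmic form on a normal crossing compactification of $U'$ has a nonzero class \cite[II, 3.2.13]{De}. So the kernel of $g^*$ on $H^{i+1}(U,\zed)$ has rank two or zero, and never rank one.
\end{proof}

\section{Applications of the results on flags}\label{appl}

Cohomology has integer coefficients unless others are indicated. We write MHS for mixed Hodge structure. The cohomology of varieties carries Deligne's MHS \cite{De}.

\subsection{Constructible sets and mixed Hodge structures}

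\begin{pr}\label{mhs}
Let $A$ be a constructible subset of a variety $Y$. There is a unique MHS on $H^*(A)$ such that $g^*:H^*(A)\to H^*(Z)$ is a map of MHS for every map of varieties $g:Z\to Y$ with image in $A$. It is functorial for maps of varieties that carry one constructible set into another.
\end{pr}
\begin{proof}
Call a variety over $Y$ a model if it maps into $A$ and this map is an isomorphism on cohomology. By Proposition \ref{model} there is a model $B$. Give $H^*(A)$ the MHS of $H^*(B)$; this is the only possible choice.

Given $g$, apply Proposition \ref{model} to $X=Y\sqcup B\sqcup Z$. We get a model $B'$ such that $B\times_YB'\to B$ and $Z\times_YB'\to Z$ are isomorphisms on cohomology. The map $H^*(B')\to H^*(B\times_YB')\simeq H^*(B)$ is a bijective map of MHS, so $B$ and $B'$ induce the same MHS on $H^*(A)$. Then $g^*$ is the map of MHS $H^*(B')\to H^*(Z\times_YB')\simeq H^*(Z)$. Functoriality follows by taking for $Z$ a model of the source.
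\end{proof}

With Corollary \ref{leray}, this shows that, for a proper map $X\to Y$ of arbitrary varieties and for every $p$, the $p$-perverse Leray filtration on $H^*(X)$ is by mixed Hodge substructures.

\subsection{Intersection cohomology as an image}

Let $Y$ be pure dimensional, with a stratification $\Sigma$, and let $\bar p$ be a perversity in the sense of Goresky and MacPherson. Let $\cI$ be Deligne's complex for $\bar p$, normalized to be $\zed$ in degree $0$ on the open strata, and put $\IH^s_{\bar p}(Y)=H^s(Y,\cI)$. The complex $\cI$ and the natural map $\zed_Y\to\cI$ do not depend on $\Sigma$. On a stratum $S$ of real codimension $c>0$, the complex $j_S^*\cI$ lies in degrees $\leq\bar p(c)$, and $j_S^!\cI$ lies in degrees $\geq\bar p(c)+2$ \cite{GM2}.

Define a perversity $q$ by $q=0$ on the open strata and $q(S)=\bar p(c)+2$ on the others. Let $Y_s=\{\mu+q\leq s\}$, and let $\cY_*$ be the flag of affine varieties that Proposition \ref{model} attaches to $Y_*$, for $X=Y$ and $\Theta=\Sigma$.

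\begin{tm}\label{ih}{\rm ({\bf Algebraic basic sets})}
\begin{enumerate}
\item For every $s$ there are natural isomorphisms
\[
\IH^s_{\bar p}(Y)\simeq\im\,\{H^s(Y_{s+1})\to H^s(Y_s)\}\simeq\im\,\{H^s(\cY_{s+1})\to H^s(\cY_s)\}.
\]
\item The resulting MHS on $\IH^s_{\bar p}(Y)$ is independent of all choices, and the map $H^s(Y)\to\IH^s_{\bar p}(Y)$ is a map of MHS.
\item For the middle perversity, this MHS agrees over $\rat$ with Saito's, and hence with that of \cite[Theorem 4.3.1]{dC} when the latter is defined.
\end{enumerate}
\end{tm}
\begin{proof}
(1) Form the distinguished triangle $R\to\zed_Y\to\cI\stackrel{+1}\to$. The complex $R$ vanishes on the open strata. On the others its stalks lie in degrees $\leq\bar p(c)+1$. Thus
\[
R\in\Dle q{-1},\qquad\cI\in\Dge q0 .
\]
By (A), $H^i(Y_s,R)=0$ for all $s$ and all $i\geq s$. So $H^s(Y_s)\to H^s(Y_s,\cI)$ is bijective, and $H^s(Y_{s+1})\to H^s(Y_{s+1},\cI)$ is surjective. By (B), $H^s(Y,\cI)$ maps bijectively to $H^s(Y_{s+1},\cI)$ and injectively to $H^s(Y_s,\cI)$. This gives the first isomorphism. Proposition \ref{model} gives the second.

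(2) Let $Z$ be any affine variety over $Y$ with $H^i(Z,R)=0$ for $i\geq s$. This condition does not involve $\Sigma$. It gives a map
\[
r_Z:\IH^s_{\bar p}(Y)\longrightarrow H^s(Z,\cI)\simeq H^s(Z).
\]
For $Z=\cY_s$, this is the injection that defines the MHS. Its composite with $H^s(Y)\to\IH^s_{\bar p}(Y)$ is the pull-back, which proves the last assertion of (2).

We claim that the image of $r_Z$ is always a mixed Hodge substructure. Embed $Z$, over $Y$, as a closed subvariety of $Y'=Y\times\aff^m$. Choose a stratification of $Y'$ that refines the pull-back of $\Sigma$ and for which $Z$ is a union of strata. Let $\mu'$ be given by Theorem \ref{main}. Let $q'$ be the pull-back of $q$ outside $Z$, and on $Z$ a negative constant so small that $B=\{\mu'+q'\leq s+1\}$ contains $Z$.

The pull-back of $\cI$ to $Y'$ lies in $\Dge{q'}0$, so (B) gives $\IH^s_{\bar p}(Y)=H^s(B,\cI)$. The pull-back of $R$ to $Y'\setminus Z$, extended by zero, lies in $\Dle{q'}{-1}$, so (A) gives $H^{s+1}(B,Z;R)=0$. Hence $H^{s+1}(B,R)=0$, and $H^s(B)\to H^s(B,\cI)$ is surjective. The image of $r_Z$ is therefore the image of $H^s(B)\to H^s(Z)$. Proposition \ref{mhs} proves the claim.

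Now let $Z_1,Z_2$ be the varieties $\cY_s$ arising from two sets of choices. The image of $r_{Z_1\sqcup Z_2}$ is a substructure of $H^s(Z_1)\oplus H^s(Z_2)$. It projects bijectively onto the image of each $r_{Z_i}$. So the two MHS coincide.

(3) The map $\rat_Y\to\cI\otimes\rat$ lifts to the derived category of mixed Hodge modules \cite[\S4.5]{Sa1}. The injection $r_{\cY_s}\otimes\rat$ is thus a map of MHS for Saito's structures. On $H^s(\cY_s,\rat)$, Saito's structure is Deligne's \cite{Sa2}. Strictness of maps of MHS gives the first assertion, and \cite[Theorem 4.3.5]{dC} gives the second.
\end{proof}

\end{document}
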